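\documentclass[12pt,a4paper]{amsart}
\usepackage[margin=2cm]{geometry}
\usepackage{amssymb,mathtools,hyperref}

\theoremstyle{definition}
\newtheorem{defi}{Definition}[section]
\newtheorem{rem}[defi]{Remark}
\newtheorem*{notation}{Notation}
\theoremstyle{plain}
\newtheorem{teo}[defi]{Theorem}
\newtheorem{lem}[defi]{Lemma}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\G}{\mathbb{G}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\leb}{\mathcal{L}^n}
\newcommand{\ve}{\varepsilon}
\newcommand{\ceq}{\coloneqq}
\newcommand{\res}{\mathbin{\llcorner}}
\newcommand{\vol}{\mathrm{vol}}

\title[Zador's Theorem: a necessary and sufficient condition]{A necessary and sufficient condition for Zador's Theorem in Carnot groups and sub-Riemannian manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{53C17, 41A60, 28A75, 49Q22}
\keywords{Optimal quantization, Zador's Theorem, Carnot groups, sub-Riemannian manifolds, blow-ups}

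\begin{document}

\begin{abstract}
Di Marco and Iacobelli proved Zador's formula for the quantization error of order $r\ge1$ in Carnot groups, assuming a finite moment of order $r+\delta$. For every $r>0$, we characterize the measures for which the formula holds by a condition on the masses of balls. We also find the optimal tail and moment assumptions. The characterization is valid in every metric space in which the measure has a blow-up at almost every point. In particular, we obtain Zador's formula on sub-Riemannian manifolds, equiregular or not, with a constant that varies with the tangent cone, together with the limiting distribution of optimal centers. The proof uses neither charts nor tilings: we penalize the number of centers and pack the space with balls of finitely many scales.
\end{abstract}

\maketitle

\section{Introduction}

Let $\mu$ be a probability measure on a metric space $(X,d)$, with finite moment of order $r>0$. To \emph{quantize} $\mu$ is to represent it by at most $N$ points, called centers. The least possible loss is the \emph{quantization error}
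\[
V_{N,r}(\mu)\ceq\inf_{\alpha\subseteq X,\ 1\le\#\alpha\le N}\int_X d(x,\alpha)^r\,d\mu(x).
\]
In $\R^n$, its behavior as $N\to\infty$ is described by Zador's Theorem \cite{Za,BW,GL}. This theorem has been carried over to Riemannian manifolds \cite{Gr,Kl,Ia,AI} and to rectifiable measures in $\R^n$ \cite{Ay}. The first sub-Riemannian version is due to Di Marco and Iacobelli.

To state it, let $\G\equiv\R^n$ be a Carnot group of homogeneous dimension $Q$, written in exponential coordinates, with a left-invariant homogeneous distance $d$. Put
\[
q\ceq\frac{Q}{Q+r},\qquad |x|\ceq d(x,0),\qquad \omega\ceq\leb(B(0,1)),\qquad C\ceq[-\tfrac12,\tfrac12)^n,
\]
and let $\mu=h\leb+\mu_{\rm s}$ be the Lebesgue decomposition of $\mu$.

\begin{teo}[\cite{DI}]\label{t:DI}
Let $r\ge1$. If $\int|x|^{r+\delta}d\mu<\infty$ for some $\delta>0$, then
\begin{equation}\label{e:zador}
\lim_{N\to\infty}N^{r/Q}V_{N,r}(\mu)=Q_r(C)\Big(\int_\G h^q\,d\leb\Big)^{1/q},
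\end{equation}
where $Q_r(C)\in(0,\infty)$ is the value of the limit for the uniform measure on $C$.
\end{teo}

Two questions remain. The first is which measures satisfy \eqref{e:zador}. A finite $r$-moment is not enough \cite[Example 6.4]{GL}. In $\R^n$, Dereich and Vormoor \cite{DV} replaced the $(r+\delta)$-moment by a weaker growth condition, and Luschgy and Pag\`es \cite{LP} removed it for certain radial densities. Ayd{\i}n \cite{Ay} isolated the property that the proofs use: $\mu$ is \emph{quantizable} if
\[
\lim_{j\to\infty}\limsup_{N\to\infty}N^{r/Q}V_{N,r}(\nu_j)=0\qquad\text{whenever }\nu_j\le\mu\text{ and }\nu_j(X)\to0 .
\]
These results give sufficient conditions, and the last one is itself a statement about quantization errors.

The second question is whether the formula extends to sub-Riemannian manifolds. The estimates of \cite{Ay} for metric measure spaces lose a multiplicative constant, so they do not give a limit. The Riemannian proofs rely on almost isometric charts. But the tangent cone of a sub-Riemannian manifold may change from point to point, and even when it does not, the manifold need not be locally bi-Lipschitz equivalent to it \cite{LOW}.

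We answer both questions. For $t>0$ define
\begin{equation}\label{e:rho}
\rho_t(x)\ceq\inf\{s>0:\ s^r\mu(B(x,s))\ge t\},\qquad I_\mu(t)\ceq\int_X\rho_t^r\,d\mu .
\end{equation}
These quantities involve only the masses of balls. Our first result appears to be new also in $\R^n$.

\begin{teo}\label{t:carnot}
For every $r>0$, the limit defining $Q_r(C)$ exists in $(0,\infty)$. A probability measure $\mu$ on $\G$ with finite $r$-moment satisfies \eqref{e:zador} if and only if
\begin{equation}\label{e:crit}
\lim_{t\to0}t^{q-1}I_\mu(t)=\omega^{q-1}\int_\G h^q\,d\leb .
\end{equation}
Both identities are understood in $[0,\infty]$, and both hold if $\int h^q\,d\leb=\infty$.
\end{teo}

Our second result gives the exact amount of decay that guarantees the formula.

\begin{teo}\label{t:tail}
Let $r>0$, and consider probability measures $\mu$ on $\G$ with finite $r$-moment.
\begin{itemize}
\item[(i)] Let $T:[0,\infty)\to[0,1]$ be nonincreasing. Then \eqref{e:zador} holds for every $\mu$ with $\mu(\{|x|>s\})\le T(s)$ for all $s$ if and only if
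\[
\int_1^\infty\big(s^rT(s)\big)^q\,\frac{ds}s<\infty .
\]
\item[(ii)] Let $\varphi:[0,\infty)\to[1,\infty)$ be nondecreasing. Then \eqref{e:zador} holds for every $\mu$ with $\int|x|^r\varphi(|x|)\,d\mu<\infty$ if and only if
\[
\int_1^\infty\varphi(s)^{-Q/r}\,\frac{ds}s<\infty .
\]
\end{itemize}
In both cases, if the integral converges then the limit in \eqref{e:zador} is finite. If it diverges, there is a purely atomic admissible $\mu$ with $\limsup_N N^{r/Q}V_{N,r}(\mu)=\infty$.
\end{teo}

For instance, the condition $\int|x|^r\log^\beta(e+|x|)\,d\mu<\infty$ suffices exactly when $\beta>r/Q$.

Theorem \ref{t:carnot} is a special case of a theorem on metric spaces. Let $Q>0$ be any real number, keep $q=Q/(Q+r)$, and write
\[
\theta(x)\ceq\lim_{s\to0}s^{-Q}\mu(B(x,s))\in[0,\infty]
\]
when the limit exists. We set $\theta^{q-1}=0$ where $\theta=\infty$. Our hypothesis is the following (see Definition \ref{d:blow}).
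\begin{itemize}
\item[(H)] For $\mu$-a.e.\ $x$, either $\theta(x)=\infty$, or $(X,d/\ve,\ve^{-Q}\mu,x)$ converges as $\ve\to0$ to a proper pointed space $(Y_x,d_x,m_x,o_x)$ with $m_x\ne0$.
\end{itemize}
In the second case $0<\theta(x)<\infty$, and we denote by $U_x$ the restriction of $m_x$ to the unit ball of $Y_x$, normalized to have mass one.

\begin{teo}\label{t:main}
Let $r>0$, and let $\mu$ be a Radon probability measure on a separable metric space, with finite $r$-moment and satisfying {\rm(H)}. For $\mu$-a.e.\ $x$ with $\theta(x)<\infty$, the limit
\[
c_r(x)\ceq\lim_{N\to\infty}N^{r/Q}V_{N,r}(U_x)
\]
exists and lies between two positive constants depending only on $r$ and $Q$. Let
\[
\zeta\ceq c_r^q\,\theta^{q-1}\,\mu\res\{\theta<\infty\}.
\]
Then $\liminf_NN^{r/Q}V_{N,r}(\mu)\ge\zeta(X)^{1/q}$, and the following are equivalent:
\begin{itemize}
\item[(a)] $\lim_{N\to\infty}N^{r/Q}V_{N,r}(\mu)=\zeta(X)^{1/q}$;
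\item[(b)] $\lim_{t\to0}t^{q-1}I_\mu(t)=\int_X\theta^{q-1}d\mu$.
\end{itemize}
Both hold if $\zeta(X)=\infty$. Moreover, $\mu$ is quantizable if and only if {\rm(a)} holds and $\zeta(X)<\infty$.
\end{teo}

We shall see that $t^{q-1}\rho_t^r\to\theta^{q-1}$ almost everywhere. Thus (b) says that this limit can be taken under the integral sign. Hypothesis (H) also holds for lower-dimensional measures in $\R^n$ or in $\G$ that have a unique nonzero tangent measure almost everywhere, with $Q$ equal to their dimension; see \cite{AM} for such measures in Carnot groups. Some hypothesis of this kind is needed, since for the Cantor measure and $r=2$ the limit does not exist \cite[Section 14]{GL}.

Now let $\M$ be a connected smooth $n$-manifold with the Carnot--Carath\'eodory distance of finitely many smooth bracket-generating vector fields, and let $\vol$ be a smooth positive measure. We do not assume constant rank, equiregularity or completeness. Let $Q(x)$ be the homogeneous dimension at $x$ and $\M_Q\ceq\{x:Q(x)=Q\}$. For $x\in\M_Q$, let $U_x$ be the normalized Lebesgue measure on the unit ball of the nilpotent approximation at $x$, and set
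\[
\omega(x)\ceq\lim_{s\to0}s^{-Q}\vol(B(x,s)),\qquad z_r(x)\ceq\omega(x)^{-r/Q}\lim_{N\to\infty}N^{r/Q}V_{N,r}(U_x).
\]
In a Carnot group with $\vol=\leb$ one has $z_r\equiv Q_r(C)$.

\begin{teo}\label{t:sr}
Let $r>0$. Then $z_r(x)$ exists in $(0,\infty)$ for $\vol$-a.e.\ $x\in\M_Q$. Let $\mu=h\,\vol+\mu_{\rm s}$ be a probability measure with finite $r$-moment such that $Q(x)\le Q$ for $\mu$-a.e.\ $x$. Then
\begin{equation}\label{e:sr}
\lim_{N\to\infty}N^{r/Q}V_{N,r}(\mu)=\Big(\int_{\M_Q}(z_rh)^q\,d\vol\Big)^{1/q}
\end{equation}
if and only if $t^{q-1}I_\mu(t)\to\int_{\M_Q}\omega^{q-1}h^q\,d\vol$ as $t\to0$. In particular:
\begin{itemize}
\item[(i)] If $\mu$ has compact support and $Q(x)\le Q$ on it, then \eqref{e:sr} holds with a finite limit. This covers every compactly supported measure on an equiregular manifold.
\item[(ii)] If $\M$ is compact, $Q(x)=Q$ for $\vol$-a.e.\ $x$, $\mu_{\rm s}=0$, and $h$ and $1/h$ are bounded, then \eqref{e:sr} holds. The limit is finite if and only if $\int_{\M_Q}\omega^{q-1}d\vol<\infty$.
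\end{itemize}
\end{teo}

For a real-analytic structure $Q(x)$ is constant almost everywhere, so (ii) applies to all compact real-analytic sub-Riemannian manifolds. When the limit is infinite, Lemma \ref{l:two} still gives two-sided bounds for $V_{N,r}$ (see Remark \ref{r:grushin}), but we do not obtain a sharp constant at the slower rate.

Our last result locates the centers. In $\G$ it gives the limiting density $h^q/\int h^q$ found in \cite{DI}, now under the sole condition that \eqref{e:zador} holds with a positive finite limit.

\begin{teo}[Empirical measures of optimal centers]\label{t:emp}
In Theorem \ref{t:main}, assume {\rm(a)} and $0<\zeta(X)<\infty$. If $\#\alpha_N\le N$ and $N^{r/Q}\int d(x,\alpha_N)^rd\mu\to\zeta(X)^{1/q}$, then
\[
\frac1N\sum_{a\in\alpha_N}\delta_a\rightharpoonup\frac{\zeta}{\zeta(X)} .
\]
\end{teo}

The proofs borrow several ideas. We replace the constraint $\#\alpha\le N$ by a price for each center, as is common in optimal location problems; see for instance \cite{BC}. The function $\rho_t$ is a continuous version of the radii of Mettu and Plaxton \cite{MP}, and Lemma \ref{l:two} adapts an estimate of B\u{a}doiu, Czumaj, Indyk and Sohler \cite{BCIS} for finite spaces and $r=1$. The pavage used in \cite{DI} is replaced by a packing in the style of Ornstein and Weiss \cite{OW}. Its radii depend on the point, as in the proof of the subadditive ergodic theorem in \cite{KW}. Each ball of the packing needs only a bounded number of centers, and this is why Gromov--Hausdorff convergence is enough.

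Section \ref{s:prel} introduces the penalized problem and blow-ups. Section \ref{s:pierce} contains the non-asymptotic estimates. The theorems are proved in Section \ref{s:asy}.

\section{Notation and preliminary results}\label{s:prel}

\begin{notation}
Throughout, $X$ is a separable metric space, $r,Q>0$, and $\mu$ is a Radon probability measure on $X$ with finite $r$-moment. Balls are open, and $A^s\ceq\{x:d(x,A)<s\}$. A set is \emph{$s$-separated} if its points have mutual distances at least $s$. We use $V_{N,r}$ also for finite measures of arbitrary mass. With $\gamma\ceq q^{-q}(1-q)^{q-1}$, elementary calculus gives
\begin{equation}\label{e:young}
\inf_{\lambda>0}(\lambda^Qu+\lambda^{-r}w)=\gamma\,u^{1-q}w^q\qquad(u,w\ge0).
\end{equation}
\end{notation}

\begin{defi}
For $\ve>0$, the \emph{penalized error} of a finite measure $\nu$ is
\[
E_\ve(\nu)\ceq\inf_\alpha\Big\{\ve^Q\#\alpha+\ve^{-r}\int d(x,\alpha)^rd\nu\Big\}=\min_{N\ge1}\big\{\ve^QN+\ve^{-r}V_{N,r}(\nu)\big\}.
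\]
Here and below, $\alpha$ denotes a nonempty finite subset of $X$.
\end{defi}

The functional $E_\ve$ is nondecreasing in $\nu$. Taking unions of sets of centers shows that it is subadditive. The next lemma recovers $V_{N,r}$ from it.

\begin{lem}\label{l:taub}
Let $(v_N)_{N\ge1}$ be a nonincreasing sequence in $[0,\infty)$ and $e(\ve)\ceq\min_N(\ve^QN+\ve^{-r}v_N)$. Let $\underline Z$ and $\overline Z$ be the lower and upper limits of $N^{r/Q}v_N$.
\begin{itemize}
\item[(i)] $\liminf_{\ve\to0}e(\ve)\le\gamma\underline Z^q$ and $\overline Z{}^q\le\limsup_{\ve\to0}e(\ve)\le\gamma\overline Z{}^q$.
\item[(ii)] For $Z\in[0,\infty)$, one has $N^{r/Q}v_N\to Z$ if and only if $e(\ve)\to\gamma Z^q$.
\end{itemize}
\end{lem}

\begin{proof}
Let $N_\ve$ attain the minimum, and put $u_\ve\ceq\ve^QN_\ve$ and $w_\ve\ceq\ve^{-r}v_{N_\ve}$.

(i) For $\lambda>0$ and $N=\lceil(\lambda/\ve)^Q\rceil$ we have $e(\ve)\le\lambda^Q+\ve^Q+\lambda^{-r}N^{r/Q}v_N$. As $\ve\to0$, this $N$ runs through all large integers, so \eqref{e:young} gives the two bounds containing $\gamma$. If $e(\ve)<b$ and $\ve^Q=b/N$, then $N_\ve\le N$ and $v_N\le b\ve^r$, that is, $N^{r/Q}v_N\le b^{1/q}$. This gives the remaining bound.

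(ii) By (i) we may assume $Z>0$. Suppose that $N^{r/Q}v_N\to Z$. All $v_N$ are positive and $w_\ve$ is bounded as $\ve\to0$, so $N_\ve\to\infty$. By \eqref{e:young}, $e(\ve)\ge\gamma(N_\ve^{r/Q}v_{N_\ve})^q\to\gamma Z^q$. The upper bound is in (i).

Conversely, suppose that $e(\ve)\to\gamma Z^q$, and let $(u,w)$ be a cluster point of $(u_\ve,w_\ve)$. Since $e(\lambda\ve)\le\lambda^Qu_\ve+\lambda^{-r}w_\ve$, we get
\[
\lambda^Qu+\lambda^{-r}w\ge\gamma Z^q=u+w\qquad\text{for all }\lambda>0.
\]
Hence $Qu=rw$, which determines $(u,w)$, and $u^{r/Q}w=Z$ by \eqref{e:young}. In particular $(u_\ve,w_\ve)\to(u,w)$. Given $u'>u$, take $\ve^Q=u'/N$. For large $N$ we have $N_\ve\le N$, so $N^{r/Q}v_N\le(u')^{r/Q}w_\ve$. Thus $\overline Z\le Z$, while $\underline Z\ge Z$ by (i).
\end{proof}

\begin{defi}\label{d:blow}
Let $(Y,d_Y)$ be a proper metric space, $o\in Y$, and $m\neq0$ a Radon measure on $Y$. We call $(Y,d_Y,m,o)$ the \emph{blow-up} of $\mu$ at $x$ if it is the pointed measured Gromov--Hausdorff limit of $(X,d/\ve,\ve^{-Q}\mu,x)$ as $\ve\to0$. This means that for every $R>0$ there are numbers $\eta_\ve\to0$ and Borel maps $\phi_\ve:B(x,R\ve)\to Y$, with $\phi_\ve(x)=o$, such that:
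\begin{itemize}
\item $|d_Y(\phi_\ve(y),\phi_\ve(y'))-d(y,y')/\ve|\le\eta_\ve$ for all $y,y'$;
\item every point of $B(o,R-\eta_\ve)$ is within $\eta_\ve$ of a point in the image of $\phi_\ve$;
\item $\ve^{-Q}(\phi_\ve)_\#\mu\to m$ against continuous functions with compact support in $B(o,R)$.
\end{itemize}
\end{defi}

We use blow-ups only through the following lemma.

\begin{lem}\label{l:blow}
If $\mu$ has a blow-up at $x$, then $\theta(x)=m(B(o,1))\in(0,\infty)$. Moreover, for every $N$ the limit
\begin{equation}\label{e:vN}
v_N(x)\ceq\lim_{s\to0}s^{-Q-r}V_{N,r}(\mu\res B(x,s))
\end{equation}
exists and equals $V_{N,r}(m\res B(o,1))=\theta(x)V_{N,r}(U_x)$.
\end{lem}

\begin{proof}
For all but countably many $s$, the sphere of radius $s$ about $o$ is $m$-null, and then $\ve^{-Q}\mu(B(x,s\ve))\to m(B(o,s))$. Hence $\theta(x)$ exists, and $m(B(o,s))=\theta(x)s^Q$ for these $s$. By monotonicity this holds for every $s$. So $0<\theta(x)<\infty$ and all spheres about $o$ are null. Taking $R=3$, we deduce that
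\[
m_\ve\ceq\ve^{-Q}(\phi_\ve)_\#(\mu\res B(x,\ve))\rightharpoonup m\res B(o,1).
\]

For $\mu\res B(x,\ve)$, a center outside $B(x,2\ve)$ can be replaced by $x$ without increasing the error. The same holds in $Y$. To $\alpha\subseteq B(x,2\ve)$ we associate $\beta=\phi_\ve(\alpha)$. To a finite $\beta\subseteq B(o,2)$ we associate a set $\alpha$ by choosing, for each point of $\beta$, a point whose image is within $\eta_\ve$ of it. In both cases $|d(y,\alpha)/\ve-d_Y(\phi_\ve(y),\beta)|\le2\eta_\ve$ on $B(x,\ve)$.

Finally, the functions $d_Y(\cdot,\beta)^r$ with $\emptyset\ne\beta\subseteq B(o,3)$ are uniformly bounded and equicontinuous on the compact set $\overline{B(o,2)}$. So their integrals against $m_\ve$ converge uniformly in $\beta$, and the infima converge.
\end{proof}

\section{Two-sided bounds and Pierce's Lemma}\label{s:pierce}

We first record some properties of $\rho_t$. The map $s\mapsto s^r\mu(B(x,s))$ is nondecreasing and left-continuous, so
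\begin{equation}\label{e:rhoprop}
\rho_t(x)^r\mu\big(B(x,\rho_t(x))\big)\le t\le s^r\mu(B(x,s))\qquad\text{for all }s>\rho_t(x).
\end{equation}
Also $t^{1/r}\le\rho_t<\infty$. The inclusion $B(x,s)\subseteq B(y,s+d(x,y))$ shows that $\rho_t$ is $1$-Lipschitz. In particular $I_\mu(t)<\infty$.

\begin{lem}\label{l:two}
Let $t>0$.
\begin{itemize}
\item[(i)] There is a set $\alpha$ with $t\,\#\alpha\le2^rI_\mu(t)$ and $d(x,\alpha)\le4\rho_t(x)$ for all $x\in X$.
\item[(ii)] For every $\alpha$ and every Borel set $A$,
\[
\int_A\rho_t^r\,d\mu\le2^r\Big(t\,\#\big\{a\in\alpha:2\rho_t(a)>\inf\nolimits_A\rho_t\big\}+\int_Ad(x,\alpha)^rd\mu\Big).
\]
\end{itemize}
Consequently $V_{N,r}(\mu)\ge2^{-r}I_\mu(t)-tN$ for all $N$, and $V_{N,r}(\mu)\le4^rI_\mu(t)$ if $tN\ge2^rI_\mu(t)$.
\end{lem}

\begin{proof}
(i) For $k\in\mathbb Z$ let $F_k\ceq\{2^k\le\rho_t<2^{k+1}\}$. This set is empty for very negative $k$. In order of increasing $k$, choose a maximal set $\alpha_k\subseteq F_k$ whose points are at distance greater than $2^{k+2}$ from each other and from every point of $\bigcup_{j<k}\alpha_j$. By maximality, each $x\in F_k$ is within $2^{k+2}\le4\rho_t(x)$ of a point of $\bigcup_{j\le k}\alpha_j$.

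Let $\alpha\ceq\bigcup_k\alpha_k$ and, for $a\in\alpha_k$, let $B_a\ceq B(a,2^{k+1})$. These balls are pairwise disjoint. We claim that $\rho_t\ge2^k$ on $B_a$. Otherwise some $y\in B_a$ lies in $F_j$ with $j<k$. Then $y$ is within $2^{k+1}$ of a point $b\in\bigcup_{i\le j}\alpha_i$, and $d(a,b)<2^{k+2}$, a contradiction. By \eqref{e:rhoprop},
\[
t\le2^{(k+1)r}\mu(B_a)\le2^r\int_{B_a}\rho_t^r\,d\mu .
\]
Summing over $a$ shows that $\alpha$ is finite and proves (i).

(ii) Where $d(x,\alpha)\ge\rho_t(x)/2$, we have $\rho_t(x)^r\le2^rd(x,\alpha)^r$. Suppose instead that $x\in A$ and $d(x,a)<\rho_t(x)/2$ for some $a\in\alpha$. Since $\rho_t$ is $1$-Lipschitz, $\rho_t(x)<2\rho_t(a)$. Hence $2\rho_t(a)>\inf_A\rho_t$ and $x\in B(a,\rho_t(a))$. By \eqref{e:rhoprop}, the points associated in this way with a given $a$ contribute at most $2^rt$ to the integral.
\end{proof}

It is convenient to rescale. For $t=\ve^{Q+r}$ set
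\[
\ell_\ve(x)\ceq\frac{\rho_t(x)}\ve=\inf\Big\{s>0:\ s^{Q+r}\,\frac{\mu(B(x,s\ve))}{(s\ve)^Q}\ge1\Big\}.
\]
The expression in braces is nondecreasing in $s$ and tends to $s^{Q+r}\theta(x)$ wherever $\theta(x)$ exists. At such points, and for every Borel set $A$, we therefore have
\begin{equation}\label{e:ell}
\ell_\ve^r=t^{q-1}\rho_t^r\xrightarrow{\ve\to0}\theta^{q-1},\qquad\int_A\ell_\ve^r\,d\mu\le2^rE_\ve(\mu\res A).
\end{equation}
The inequality is Lemma \ref{l:two}(ii) divided by $\ve^r$.

The following form of Pierce's Lemma starts from a decomposition into pieces, like the shell argument of \cite[Section 3]{DI}; compare also \cite{DV}. Here the number of centers in each piece is adapted to the measure.

\begin{lem}\label{l:pierce}
Let $o\in X$, and let $S_k\subseteq B(o,D_k)$ be countably many Borel sets. Assume that, for every $j\ge1$, $S_k$ can be covered by $j$ balls of radius $D_kj^{-1/Q}$. Then every finite measure $\nu$ concentrated on $\bigcup_kS_k$ satisfies
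\[
V_{N,r}(\nu)\le\Big(\frac4N\Big)^{r/Q}\Big(\sum_k\big(D_k^r\nu(S_k)\big)^q\Big)^{1/q}\qquad(N\ge1).
\]
If $\mu$ is concentrated on $\bigcup_kS_k$ and the sum is finite for $\nu=\mu$, then $\mu$ is quantizable.
\end{lem}

\begin{proof}
Put $a_k\ceq D_k^r\nu(S_k)$ and $\Sigma\ceq\sum a_k^q$. We may assume $0<\Sigma<\infty$ and discard the indices with $a_k=0$. Take as centers $o$ and, for each $k$ with $N_k\ceq\lfloor(N-1)a_k^q/\Sigma\rfloor\ge1$, the centers of a cover of $S_k$ by $N_k$ balls. This gives at most $N$ points. Since $\max(N_k,1)\ge Na_k^q/(4\Sigma)$ and $1-qr/Q=q$,
\[
V_{N,r}(\nu)\le\sum_ka_k\max(N_k,1)^{-r/Q}\le\Big(\frac{4\Sigma}N\Big)^{r/Q}\sum_ka_k^q .
\]
This is the stated bound. For $\nu_j\le\mu$ with $\nu_j(X)\to0$, the corresponding sums tend to zero by dominated convergence.
\end{proof}

\section{Asymptotics of the quantization error}\label{s:asy}

This section proceeds as follows.
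\begin{enumerate}
\item In Subsection \ref{ss:good} we compute the limit of $E_\ve(\mu\res K)$ for compact sets $K$ on which the limits of Lemma \ref{l:blow} are uniform. The same argument shows that $c_r$ exists.
\item In Subsection \ref{ss:main} we use Lemma \ref{l:two} to decide when the rest of the space is negligible. This proves Theorem \ref{t:main}.
\item Subsections \ref{ss:carnot} and \ref{ss:sr} treat Carnot groups and sub-Riemannian manifolds.
\item Subsection \ref{ss:emp} contains the proof of Theorem \ref{t:emp}.
\end{enumerate}

\subsection{Zador's Theorem on good compact sets}\label{ss:good}

Assume (H). The functions $\mu(B(x,s))$ and $V_{N,r}(\mu\res B(x,s))$ are Borel in $x$; for the second, restrict the centers to a countable dense set. They are also nondecreasing in $s$. Hence the limits defining $\theta$ and $v_N$, and their uniformity on sets where $\theta$ is bounded, can be tested along $s=1/j$.

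Let $X_0$ be the Borel set where $\theta$ exists in $(0,\infty)$ and all the limits \eqref{e:vN} exist. By Lemma \ref{l:blow}, $\theta=\infty$ almost everywhere outside $X_0$. For $x\in X_0$ define
\[
k(x,R)\ceq\frac1{\theta(x)}\min_{N\ge1}\big(R^{-Q}N+R^rv_N(x)\big).
\]
This function is Borel in $x$ and continuous in $R$. Its lower and upper limits as $R\to\infty$ are Borel functions, which we denote by $\underline\kappa(x)$ and $\overline\kappa(x)$.

A compact set $K\subseteq X_0$ is \emph{good} if $\theta$ is continuous on $K$ and each of the limits defining $\theta,v_1,v_2,\dots$ is uniform on $K$. Compact subsets of good sets are good. By the theorems of Egorov and Lusin, there are good sets with $\mu(X_0\setminus K)$ arbitrarily small.

Let $K$ be good and $R^*\ge1$. As $\ve\to0$, uniformly for $x\in K$ and $1\le R\le R^*$,
\begin{equation}\label{e:unif}
\frac{\mu(B(x,R\ve))}{\theta(x)(R\ve)^Q}\to1,\qquad\frac{E_\ve(\mu\res B(x,R\ve))}{\mu(B(x,R\ve))}\to k(x,R).
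\end{equation}
Indeed, with $s=R\ve$,
\[
s^{-Q}E_\ve(\mu\res B(x,s))=\min_N\big(R^{-Q}N+R^rs^{-Q-r}V_{N,r}(\mu\res B(x,s))\big),
\]
and comparison with $N=1$ shows that only a bounded range of $N$ matters.

The balls of radius $s/2$ about an $s$-separated set are disjoint. So there is a constant $b_K$ such that, for small $s$, every $s$-separated subset of $K$ has at most $b_Ks^{-Q}$ points. Fix $M\ge1$ and use a maximal $M\ve$-separated subset of $K$ as the set of centers. For small $\ve$ this gives
\begin{equation}\label{e:rough}
E_\ve(\mu\res A)\le b_KM^{-Q}+M^r\mu(A)\qquad\text{for all Borel }A\subseteq K.
\end{equation}

The next lemma takes the place of a tiling. Its essential feature is that $R^*$ does not depend on $\ve$.

\begin{lem}\label{l:pack}
Let $K$ be good, $M\ge1$ and $\eta>0$. For $x\in K$ let $\mathcal R(x)$ be an unbounded set of positive rationals, such that $\{x:R\in\mathcal R(x)\}$ is Borel for each $R$. Then there is $R^*$ with the following property. For all small $\ve$ there are finitely many balls
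\[
B_i=B(x_i,R_i\ve),\qquad x_i\in K,\quad R_i\in\mathcal R(x_i)\cap[M,R^*],
\]
such that the balls $B_i^+\ceq B(x_i,(R_i+M)\ve)$ are pairwise disjoint and $\mu(K\setminus\bigcup_iB_i)\le\eta$.
\end{lem}

\begin{proof}
Choose $\tau\in(0,1)$ and an integer $J$ such that
\[
(1+3\tau)^{Q+1}-1\le\eta/3,\qquad2\cdot10^Q/J\le\eta/3.
\]
Put $H_0\ceq M$. For $j=1,\dots,J$, choose $H_j>H_{j-1}/\tau$ so large that $\mathcal R(x)$ meets $[H_{j-1}/\tau,H_j]$ for all $x\in K$ outside a set of measure at most $\eta/(3J)$. Let $K'$ be the set where this holds for every $j$, and let $R^*\ceq H_J$.

We select the balls in stages $j=J,J-1,\dots,1$. For $0\le j\le J$, let $W_j$ be what remains of $K'$ after removing the balls $B(x_i,(1+3\tau)R_i\ve)$ for all $i$ selected at stages greater than $j$. At stage $j$, pick $R(x)\in\mathcal R(x)\cap[H_{j-1}/\tau,H_j]$ for each $x\in W_j$. Every ball selected earlier has $\tau R_i\ge H_j$, so
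\[
d(x,x_i)/\ve\ge R_i+3H_j\ge(R_i+M)+(R(x)+M).
\]
Thus the balls $B(x,(R(x)+M)\ve)$, $x\in W_j$, miss all the earlier $B_i^+$. By the $5r$-covering lemma, they contain a disjoint subfamily whose fivefold enlargements cover $W_j$. This subfamily is finite, because the masses of its balls are bounded below. We take its members as the balls $B_i^+$ of stage $j$.

Since $5(R_i+M)\le10R_i$, the first limit in \eqref{e:unif} gives, for small $\ve$,
\[
\mu(W_0)\le\mu(W_j)\le2\cdot10^Q\sum_{i\text{ of stage }j}\mu(B_i).
\]
All the $B_i$ are disjoint, so summing over $j$ yields $\mu(W_0)\le2\cdot10^Q/J\le\eta/3$. Again by \eqref{e:unif}, for small $\ve$,
\[
\sum_i\mu\big(B(x_i,(1+3\tau)R_i\ve)\setminus B_i\big)\le\big((1+3\tau)^{Q+1}-1\big)\sum_i\mu(B_i)\le\eta/3 .
\]
These shells, together with $W_0$ and $K\setminus K'$, cover $K\setminus\bigcup_iB_i$.
\end{proof}

Choosing radii at which $k$ is small gives an upper bound for the penalized error. Choosing radii at which it is large gives a lower bound.

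\begin{lem}\label{l:glue}
Let $K$ be good and let $g:K\to[0,\infty)$ be continuous.
\begin{itemize}
\item[(i)] If $g\ge\underline\kappa$ on $K$, then $\limsup_{\ve\to0}E_\ve(\mu\res K)\le\int_Kg\,d\mu$.
\item[(ii)] If $g\le\overline\kappa$ on $K$, then for every $\xi>0$ there is $L>0$ such that, for all small $\ve$ and all $\alpha$,
\[
\ve^Q\#(\alpha\cap K^{L\ve})+\ve^{-r}\int_Kd(x,\alpha)^rd\mu\ge\int_Kg\,d\mu-\xi .
\]
In particular, $\liminf_{\ve\to0}E_\ve(\mu\res K)\ge\int_Kg\,d\mu$.
\end{itemize}
\end{lem}

\begin{proof}
We may assume $K\ne\emptyset$. Fix $M\ge1$ and $\eta>0$. Below, $o(1)$ refers to $\ve\to0$ and is independent of $\alpha$. Since $K$ is closed, the balls of Lemma \ref{l:pack} satisfy
\begin{equation}\label{e:out}
\sum_i\mu(B_i\setminus K)\le\mu(K^{R^*\ve}\setminus K)=o(1).
\end{equation}
By the uniform continuity of $g$, it follows that
\begin{equation}\label{e:riem}
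\Big|\sum_ig(x_i)\mu(B_i)-\int_Kg\,d\mu\Big|\le\eta\max g+o(1).
\end{equation}

(i) Apply Lemma \ref{l:pack} to the rationals $R$ with $k(x,R)<g(x)+\eta$. By subadditivity, \eqref{e:rough}, \eqref{e:unif} and \eqref{e:riem},
\begin{align*}
E_\ve(\mu\res K)&\le\sum_iE_\ve(\mu\res B_i)+b_KM^{-Q}+M^r\eta\\
&\le\int_Kg\,d\mu+\eta(1+\max g+M^r)+b_KM^{-Q}+o(1).
\end{align*}
Let $\ve\to0$, then $\eta\to0$, and then $M\to\infty$.

(ii) Apply Lemma \ref{l:pack} to the rationals $R$ with $k(x,R)>g(x)-\eta$, and put $L\ceq R^*+M$. Let $\beta$ be a maximal $M\ve$-separated subset of $K$, and define
\[
\alpha_i\ceq\{x_i\}\cup\big((\alpha\cup\beta)\cap B_i^+\big).
\]
If $y\in B_i\cap K$, a point of $\alpha\cup\beta$ nearest to $y$ is within $M\ve$ of $y$, and so lies in $B_i^+$. Hence $d(y,\alpha_i)\le d(y,\alpha)$. If $y\in B_i\setminus K$, then $d(y,\alpha_i)\le R^*\ve$.

Both $\beta$ and the set of all $x_i$ are $M\ve$-separated in $K$. The balls $B_i^+$ are disjoint and contained in $K^{L\ve}$. Testing $E_\ve(\mu\res B_i)$ with $\alpha_i$ and using \eqref{e:out}, we obtain
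\[
\sum_iE_\ve(\mu\res B_i)\le\ve^Q\#(\alpha\cap K^{L\ve})+\ve^{-r}\int_Kd(x,\alpha)^rd\mu+2b_KM^{-Q}+o(1).
\]
By \eqref{e:unif} and \eqref{e:riem}, the left-hand side is at least $\int_Kg\,d\mu-\eta(1+\max g)-o(1)$. It suffices to take $M$ and $\eta$ with $2b_KM^{-Q}+\eta(1+\max g)<\xi$.
\end{proof}

\begin{lem}\label{l:kappa}
For $\mu$-a.e.\ $x\in X_0$, the limits $\kappa(x)\ceq\lim_{R\to\infty}k(x,R)$ and $c_r(x)$ exist, and
\[
\kappa(x)=\gamma\,c_r(x)^q\,\theta(x)^{q-1},\qquad2^{-r}\le\gamma\,c_r(x)^q\le1+2^r .
\]
\end{lem}

\begin{proof}
Let $K$ be good. Apply Lemma \ref{l:glue}(ii) to the truncations of $\overline\kappa$, on compact subsets of $K$ where they are continuous. Together with \eqref{e:rough} this gives $\int_K\overline\kappa\,d\mu\le b_K+1$. So $\overline\kappa$ is finite almost everywhere in $X_0$.

By Lusin's theorem, $X_0$ is exhausted in measure by good sets $K$ on which $\underline\kappa$ and $\overline\kappa$ are finite and continuous. For these sets, Lemma \ref{l:glue} gives
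\[
\int_K\overline\kappa\,d\mu\le\liminf_{\ve\to0}E_\ve(\mu\res K)\le\limsup_{\ve\to0}E_\ve(\mu\res K)\le\int_K\underline\kappa\,d\mu .
\]
Hence $\kappa$ exists almost everywhere in $X_0$, and $E_\ve(\mu\res K)\to\int_K\kappa\,d\mu$. Now apply Lemma \ref{l:taub}(ii) to $v_N(x)=\theta(x)V_{N,r}(U_x)$, with $\ve=1/R$. It shows that $c_r(x)$ exists and that $\theta\kappa=\gamma(\theta c_r)^q$.

It remains to prove the bounds. For $K$ as above, \eqref{e:ell} and Fatou's lemma give
\[
\int_K\theta^{q-1}d\mu\le2^r\int_K\kappa\,d\mu.
\]
Next let $a\ceq\min_K\theta$ and $s\ceq a^{-1/(Q+r)}$. A maximal $2s\ve$-separated subset of $K$ has at most $(\mu(K)+o(1))/(a(s\ve)^Q)$ points, because the balls of radius $s\ve$ about them are disjoint and lie in $K^{s\ve}$. Using these points as centers, we get
\[
\int_K\kappa\,d\mu\le\big(a^{-1}s^{-Q}+(2s)^r\big)\mu(K)=(1+2^r)\,a^{q-1}\mu(K).
\]
Both inequalities also hold for every compact subset of $K$. Since $\theta$ and $\kappa$ are continuous on $K$, we conclude that $2^{-r}\theta^{q-1}\le\kappa\le(1+2^r)\theta^{q-1}$ almost everywhere.
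\end{proof}

\subsection{Zador's Theorem for measures with blow-ups}\label{ss:main}

From now on we also require that $\kappa$ exist and be finite and continuous on a good set. Such sets still exhaust $X_0$. Set
\[
\Theta\ceq\int_X\theta^{q-1}d\mu,\qquad\sigma_{\ve,\alpha}\ceq\ve^Q\sum_{a\in\alpha}\delta_a+\ve^{-r}d(\cdot,\alpha)^r\mu .
\]
By Lemma \ref{l:kappa}, $\gamma\zeta=\kappa\,\mu\res X_0$, and $\zeta(X)$ is finite if and only if $\Theta$ is. By \eqref{e:ell}, condition (b) reads $\int\ell_\ve^r\,d\mu\to\Theta$, and Fatou's lemma always gives
\begin{equation}\label{e:fatou}
\liminf_{\ve\to0}\int\ell_\ve^r\,d\mu\ge\Theta .
\end{equation}

\begin{proof}[Proof of Theorem \ref{t:main}]
The assertions about $c_r$ are contained in Lemma \ref{l:kappa}.

\emph{Step 1: the lower bound.} Let $O$ be open and $K\subseteq O$ good. For each $L$ we have $K^{L\ve}\subseteq O$ when $\ve$ is small. Applying Lemma \ref{l:glue}(ii) with $g=\kappa$ and letting $K$ exhaust $O\cap X_0$, we get
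\begin{equation}\label{e:lower}
\liminf_{\ve\to0}\,\inf_\alpha\sigma_{\ve,\alpha}(O)\ge\gamma\zeta(O).
\end{equation}
For $O=X$, Lemma \ref{l:taub}(i) turns this into $\liminf_NN^{r/Q}V_{N,r}(\mu)\ge\zeta(X)^{1/q}$. If $\zeta(X)=\infty$, this proves (a), and \eqref{e:fatou} proves (b).

\emph{Step 2: if $\Theta<\infty$, then {\rm(b)} implies quantizability and {\rm(a)}.} By Scheff\'e's lemma, $\ell_\ve^r\to\theta^{q-1}$ in $L^1(\mu)$. Fix $M\ge1$, and let $\alpha$ be given by Lemma \ref{l:two}(i) with $t=(M\ve)^{Q+r}$. Then
\[
\ve^Q\#\alpha\le2^rM^{-Q}\int\ell_{M\ve}^r\,d\mu,\qquad d(\cdot,\alpha)\le4M\ve\,\ell_{M\ve}.
\]
Therefore every $\nu\le\mu$ satisfies
\begin{equation}\label{e:small}
\limsup_{\ve\to0}E_\ve(\nu)\le2^rM^{-Q}\Theta+(4M)^r\int\theta^{q-1}d\nu .
\end{equation}
The last integral tends to zero with $\nu(X)$, and $M$ is arbitrary. By Lemma \ref{l:taub}(i), $\mu$ is quantizable.

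For good $K$, subadditivity, Lemma \ref{l:glue}(i) and \eqref{e:small} give
\[
\limsup_{\ve\to0}E_\ve(\mu)\le\gamma\zeta(K)+2^rM^{-Q}\Theta+(4M)^r\int_{X\setminus K}\theta^{q-1}d\mu .
\]
Recall that $\theta^{q-1}=0$ almost everywhere outside $X_0$. Let $K$ exhaust $X_0$, and then let $M\to\infty$. With \eqref{e:lower} we obtain $E_\ve(\mu)\to\gamma\zeta(X)$, which is (a) by Lemma \ref{l:taub}(ii).

\emph{Step 3: if $\Theta<\infty$, then {\rm(a)} implies {\rm(b)}.} By Lemma \ref{l:taub}(ii), there are sets $\alpha_\ve$ such that the measures $\sigma_\ve\ceq\sigma_{\ve,\alpha_\ve}$ satisfy $\sigma_\ve(X)\to\gamma\zeta(X)$. Given $\xi>0$, choose a good set $K$, possibly empty, with $\gamma\zeta(X\setminus K)\le\xi$. Lemma \ref{l:glue}(ii) provides $L$ such that
\[
\sigma_\ve(X\setminus K^{L\ve})\le3\xi\qquad\text{for small }\ve.
\]
By \eqref{e:unif}, the functions $\ell_\ve$ are uniformly bounded on $K$ for small $\ve$. They are also $\ve^{-1}$-Lipschitz. Hence $\ell_\ve\le L'$ on $K^{L\ve}$, with $L'>0$ independent of $\ve$.

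Apply Lemma \ref{l:two}(ii) to $\alpha_\ve$ and $A=\{\ell_\ve>2L'\}$. The centers counted there satisfy $\ell_\ve(a)>L'$, so they lie outside $K^{L\ve}$, as does $A$. Thus
\[
\int_{\{\ell_\ve>2L'\}}\ell_\ve^r\,d\mu\le2^r\sigma_\ve(X\setminus K^{L\ve})\le3\cdot2^r\xi .
\]
Dominated convergence for $\min(\ell_\ve,2L')^r$ now gives $\limsup\int\ell_\ve^r\,d\mu\le\Theta+3\cdot2^r\xi$. Together with \eqref{e:fatou}, this proves (b).

\emph{Step 4: quantizability implies $\Theta<\infty$ and {\rm(b)}.} The open sets $A_j\ceq\{\sup_{\ve<1/j}\ell_\ve>j\}$ decrease to a $\mu$-null set. By \eqref{e:ell} and dominated convergence on $X\setminus A_j$,
\[
\limsup_{\ve\to0}\int\ell_\ve^r\,d\mu\le\int_{X\setminus A_j}\theta^{q-1}d\mu+2^r\limsup_{\ve\to0}E_\ve(\mu\res A_j).
\]
The first term on the right is at most $\min(j^r,\Theta)$. The second tends to zero as $j\to\infty$, by quantizability and Lemma \ref{l:taub}(i). In view of \eqref{e:fatou}, one large $j$ shows that $\Theta<\infty$, and letting $j\to\infty$ gives (b). Then (a) follows from Step 2.
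\end{proof}

\subsection{Zador's Theorem in Carnot groups}\label{ss:carnot}

To verify (H) we use two standard facts on differentiation. Let $\vol$ be a Radon measure of full support on a locally compact $X$, doubling for small balls centered in any given compact set. If $\mu=h\,\vol+\mu_{\rm s}$, then as $s\to0$
\begin{equation}\label{e:diff}
\frac{|\mu-h(x)\vol|(B(x,s))}{\vol(B(x,s))}\to0\quad\vol\text{-a.e.},\qquad\frac{\mu(B(x,s))}{\vol(B(x,s))}\to\infty\quad\mu_{\rm s}\text{-a.e.}
\end{equation}
The first is Lebesgue's differentiation theorem \cite[Section 3.4]{HKST}. For the second, let $A$ be a compact $\vol$-null set, and let $A_L$ be its subset where the lower limit of the ratio is less than $L$. The $5r$-covering lemma and doubling give $\mu(A_L)\le cL\,\vol(O)$ for every open $O\supseteq A$, with $c$ depending only on $A$. So $\mu(A_L)=0$.

In $\G$, let $S_{-1}\ceq B(0,1)$ and $S_k\ceq\{2^k\le|x|<2^{k+1}\}$ for $k\ge0$. By comparison of volumes, an $s$-separated subset of $B(0,R)$ has at most $(3R/s)^Q$ points when $s\le R$. So Lemma \ref{l:pierce} applies with $D_k=6\cdot2^k$, and $\mu$ is quantizable whenever
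\begin{equation}\label{e:sum}
\sum_{k\ge0}\big(2^{kr}\mu(S_k)\big)^q<\infty .
\end{equation}

\begin{proof}[Proof of Theorem \ref{t:carnot}]
Apply \eqref{e:diff} with $\vol=\leb$. At $\mu_{\rm s}$-a.e.\ point we have $\theta=\infty$. At $\leb$-a.e.\ $x$ with $h(x)>0$, the maps $\phi_\ve(y)=\delta_{1/\ve}(x^{-1}\cdot y)$, where $\delta_\lambda$ are the dilations, exhibit the blow-up $(\G,d,h(x)\leb,0)$. Thus (H) holds. At these points $\theta=\omega h$ and $U_x$ does not depend on $x$, so $c_r$ is a constant. Hence
\[
\Theta=\omega^{q-1}\int h^q\,d\leb,\qquad\zeta=(c_r\,\omega^{-r/Q}h)^q\leb .
\]
The uniform measure on $C$ satisfies \eqref{e:sum}, so Theorem \ref{t:main} gives $Q_r(C)=c_r\,\omega^{-r/Q}\in(0,\infty)$. Conditions (a) and (b) are now \eqref{e:zador} and \eqref{e:crit}.
\end{proof}

In particular, \eqref{e:sum} implies \eqref{e:zador} with a finite limit. The next lemma shows that no weaker bound on the masses of the shells does.

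\begin{lem}\label{l:counter}
Let $b_k\ge0$, $k\ge0$, satisfy $\sum b_k^q=\infty$ and $\sum2^{-kr}b_k\le1$. There is a purely atomic probability measure $\mu$ on $\{0\}\cup\bigcup_{k\ge0}S_k$, with finite $r$-moment, such that $\mu(S_k)\le2^{-kr}b_k$ for all $k\ge0$ and $\limsup_NN^{r/Q}V_{N,r}(\mu)=\infty$.
\end{lem}

\begin{proof}
We first reduce to the case $\sum b_k<\infty$. Split the indices into consecutive finite blocks on each of which $\sum b_k^q\ge1$, and scale down the $j$-th block so that this sum equals $1/j$. Then $\sum b_k^q$ still diverges, while $\sum b_k\le\sum j^{-1/q}<\infty$.

Now choose disjoint finite blocks $P_j$ with $\sum_{k\in P_j}b_k^q\ge j$. Let $\mu_j$ spread the mass $2^{-kr}b_k$ uniformly over $S_k$, for each $k\in P_j$. Since $\leb(S_k)=2^{kQ}\leb(S_0)$ and $Q(1-q)=rq$, its density $h_j$ satisfies
\[
\int h_j^q\,d\leb=\leb(S_0)^{1-q}\sum_{k\in P_j}b_k^q\xrightarrow{j\to\infty}\infty .
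\]
Formula \eqref{e:zador} is homogeneous in the mass and holds for compactly supported measures. So there are $N_j\ge j$ with $N_j^{r/Q}V_{N_j,r}(\mu_j)\to\infty$.

Partition each $S_k$, $k\in P_j$, into finitely many Borel sets of small diameter, and move the $\mu_j$-mass of each set to one of its points. Call the resulting measure $\mu_j'$. Only centers in a fixed bounded set matter, and $d^r$ is uniformly continuous on bounded sets. Hence $V_{N_j,r}(\mu_j')\ge\frac12V_{N_j,r}(\mu_j)$ if the partition is fine enough. Let $\mu$ be $\sum_j\mu'_j$ plus the missing mass at $0$. Its $r$-moment is at most $2^r\sum b_k$, and $V_{N_j,r}(\mu)\ge V_{N_j,r}(\mu_j')$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:tail}]
A measure given by Lemma \ref{l:counter} has $h=0$, so it violates \eqref{e:zador}.

(i) By monotonicity, the integral converges if and only if $\sum_k(2^{kr}T(2^k))^q$ does. In that case \eqref{e:sum} follows from $\mu(S_k)\le T(2^{k-1})$.

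Suppose that it diverges. We may assume $T(s)\to0$, since otherwise we can replace $T$ by $(\inf T)\min(1,s^{-r})$. Let $p_k\ceq T(2^{k+1})-T(2^{k+2})$, so that $\sum_{j\ge k}p_j=T(2^{k+1})$. Since $q<1$,
\[
\infty=\sum_{k\ge0}\big(2^{kr}T(2^{k+1})\big)^q\le\sum_{j\ge0}p_j^q\sum_{k=0}^j2^{krq}\le\frac1{1-2^{-rq}}\sum_{j\ge0}(2^{jr}p_j)^q .
\]
Apply Lemma \ref{l:counter} with $b_k=2^{kr}p_k$. Given $s\ge0$, let $k\ge0$ be the least integer with $s<2^{k+1}$. Then $\mu(\{|x|>s\})\le\sum_{j\ge k}p_j\le T(s)$.

(ii) The integral converges if and only if $\sum_k\varphi(2^k)^{-Q/r}$ does. In that case \eqref{e:sum} follows from H\"older's inequality:
\[
\sum_{k\ge0}\big(2^{kr}\mu(S_k)\big)^q\le\Big(\int|x|^r\varphi(|x|)\,d\mu\Big)^q\Big(\sum_{k\ge0}\varphi(2^k)^{-Q/r}\Big)^{1-q}.
\]
Otherwise let $p_k\ceq\varphi(2^{k+1})^{-Q/r}$, $s_k\ceq p_0+\dots+p_k$ and $b_k\ceq\lambda(p_k/s_k)^{1/q}$. Since $s_k\to\infty$, the Abel--Dini theorem gives
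\[
\sum_kb_k^q=\lambda^q\sum_k\frac{p_k}{s_k}=\infty,\qquad\sum_kb_k\,\varphi(2^{k+1})=\lambda\sum_k\frac{p_k}{s_k^{1/q}}<\infty .
\]
For small $\lambda>0$ Lemma \ref{l:counter} applies, and the resulting measure has $\int|x|^r\varphi(|x|)\,d\mu<\infty$.
\end{proof}

\subsection{Zador's Theorem on sub-Riemannian manifolds}\label{ss:sr}

We need two classical results. Both hold at singular points too.

The first is the nilpotent approximation (\cite{Be}, see also \cite[Chapter 10]{ABB}). Each $x\in\M$ is the origin of a system of privileged coordinates, with linear dilations $\delta_\ve$ of determinant $\ve^{Q(x)}$. In these coordinates,
\[
\ve^{-1}d(\delta_\ve u,\delta_\ve u')\xrightarrow{\ve\to0}\widehat d_x(u,u')\qquad\text{locally uniformly on }\R^n\times\R^n.
\]
Here $\widehat d_x$ is a proper distance inducing the Euclidean topology. Moreover, for each $R$ the sets $\delta_{1/\ve}B(x,R\ve)$ remain bounded as $\ve\to0$.

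The second is the volume estimate of Nagel, Stein and Wainger \cite{NSW}. Let $K$ be compact, and suppose that the brackets of length at most $p$ span the tangent spaces near $K$. Let $\Lambda_j(x)$ be the sum of the volumes $|\det(Y_1,\dots,Y_n)(x)|$ over all $n$-tuples of these brackets whose lengths add up to $j$. The functions $\Lambda_j$ are continuous, $Q(x)=\min\{j:\Lambda_j(x)>0\}$, and for some $s_0>0$
\begin{equation}\label{e:nsw}
\vol(B(x,s))\asymp\sum_j\Lambda_j(x)s^j\qquad\text{uniformly for }x\in K,\ 0<s\le s_0 .
\end{equation}
In particular $\vol$ is locally doubling, and \eqref{e:diff} applies.

\begin{proof}[Proof of Theorem \ref{t:sr}]
Let $x\in\M_Q$, and let $f$ be the density of $\vol$ in privileged coordinates at $x$. The measure $\ve^{-Q}(\delta_{1/\ve})_\#\vol$ has density $f\circ\delta_\ve$, which tends to $f(0)>0$ locally uniformly. So $\omega(x)$ exists in $(0,\infty)$. If moreover $h(x)>0$ and the first limit in \eqref{e:diff} holds, the maps $\phi_\ve=\delta_{1/\ve}$ show that $\mu$ has the blow-up $(\R^n,\widehat d_x,h(x)f(0)\leb,0)$. At such a point $\theta=\omega h$, and the two definitions of $U_x$ agree.

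By \eqref{e:nsw} and \eqref{e:diff}, we have $\theta(x)=\infty$ for $\vol$-a.e.\ $x$ with $h(x)>0$ and $Q(x)<Q$. The same holds for $\mu_{\rm s}$-a.e.\ $x$, since $Q(x)\le Q$ there. Thus (H) holds, $z_r=\omega^{-r/Q}c_r$, and
\[
\zeta=(z_rh)^q\,\vol\res\M_Q,\qquad\Theta=\int_{\M_Q}\omega^{q-1}h^q\,d\vol .
\]
The equivalence now follows from Theorem \ref{t:main}. Applying that theorem to the normalized restrictions of $\vol$ to compact subsets of $\M_Q$ shows that $z_r$ exists $\vol$-a.e.\ on $\M_Q$.

(i) On the support $K$ of $\mu$, the continuous function $\sum_{j\le Q}\Lambda_j$ is positive. By \eqref{e:nsw}, $\vol(B(x,s))\ge cs^Q$ for $x\in K$ and small $s$, with $c>0$. Hence $s$-separated subsets of $K$ have $O(s^{-Q})$ points. Lemma \ref{l:pierce}, applied to the single set $K$, shows that $\mu$ is quantizable.

(ii) By \eqref{e:nsw}, $\omega\asymp\Lambda_Q$ on $\M_Q$. So there is $c>0$ such that $\mu(B(x,s))\ge c\,\theta(x)s^Q$ for a.e.\ $x$ and all $s\le s_0$. By compactness, $\inf_x\mu(B(x,s_0))>0$, so $\rho_t\le s_0$ everywhere when $t$ is small. Then \eqref{e:rhoprop} gives $c\,\theta\rho_t^{Q+r}\le t$, that is,
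\[
t^{q-1}\rho_t^r\le(c\,\theta)^{q-1}.
\]
If $\Theta<\infty$, condition (b) follows by dominated convergence. If $\Theta=\infty$, it holds automatically. Finally, $\Theta$ is comparable to $\int_{\M_Q}\omega^{q-1}d\vol$.
\end{proof}

\begin{rem}
On a non-compact equiregular manifold, Lemma \ref{l:pierce} applies to any countable cover by compact sets, and so gives decay conditions that imply \eqref{e:sr}. For example, suppose that $\vol(B(x,R))\le c(R/s)^Q\vol(B(x,s))$ for all $x$ and $s\le R$. The dyadic shells about a point then have $D_k=O(2^k)$, and \eqref{e:sum} is again sufficient.
\end{rem}

\begin{rem}\label{r:grushin}
Both a finite and an infinite limit occur in Theorem \ref{t:sr}(ii). On $(\R/2\pi\mathbb Z)^2$ take the vector fields $\partial_x$ and $\sin^2\!x\,\partial_y$, and let $\mu$ be the uniform measure. Here $Q=2$, and \eqref{e:nsw} shows that a ball of radius $s$ about $(x,y)$ has mass comparable to $s^2(|\sin x|+s)^2$. So the limit is finite exactly when $r<2$. Moreover,
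\[
\rho_t(x,y)\asymp\min\big\{(t/\sin^2\!x)^{1/(r+2)},\,t^{1/(r+4)}\big\}.
\]
Integrating, $I_\mu(t)\asymp t^{1/2}\log(1/t)$ for $r=2$ and $I_\mu(t)\asymp t^{(r+1)/(r+4)}$ for $r>2$. Lemma \ref{l:two} then gives
\[
V_{N,2}(\mu)\asymp N^{-1}\log^2N,\qquad V_{N,r}(\mu)\asymp N^{-(r+1)/3}\quad(r>2).
\]
Thus a singular set of measure zero can change the quantization rate of a smooth measure on a compact manifold.
\end{rem}

\subsection{Empirical measures of optimal centers}\label{ss:emp}

As in \cite[Section 7]{GL} and \cite{DI}, the distribution of the centers is forced by the equality case in H\"older's inequality.

\begin{proof}[Proof of Theorem \ref{t:emp}]
Let $O_1$ be open with $\zeta(\partial O_1)=0$, and let $O_2\ceq X\setminus\overline{O_1}$. Consider any subsequence along which
\[
\frac{\#(\alpha_N\cap O_i)}N\to u_i,\qquad N^{r/Q}\int_{O_i}d(x,\alpha_N)^rd\mu\to w_i\qquad(i=1,2).
\]
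Then $u_1+u_2\le1$ and $w_1+w_2\le\zeta(X)^{1/q}$. Taking $\ve=\lambda N^{-1/Q}$ in \eqref{e:lower} gives $\lambda^Qu_i+\lambda^{-r}w_i\ge\gamma\zeta(O_i)$ for all $\lambda>0$. By \eqref{e:young}, $\zeta(O_i)\le u_i^{1-q}w_i^q$. Therefore
\[
\zeta(X)\le u_1^{1-q}w_1^q+u_2^{1-q}w_2^q\le(u_1+u_2)^{1-q}(w_1+w_2)^q\le\zeta(X).
\]
All these inequalities are equalities. Hence $u_1+u_2=1$, $w_i=u_i\zeta(X)^{1/q}$ and $\zeta(O_1)=u_1\zeta(X)$.

It follows that $\#(\alpha_N\cap O)/N\to\zeta(O)/\zeta(X)$ for every open set $O$ with $\zeta(\partial O)=0$. If $f\ge0$ is bounded and continuous, this applies to $O=\{f>s\}$ for all but countably many $s$. Integrating in $s$ proves the weak convergence.
\end{proof}

\end{document}
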